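# Nonextensivity in the standard map: from power-law to exponential sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the crossover from power-law to exponential growth of the average sensitivity to initial conditions, and of the average Tsallis entropy, in the standard map with small parameter $a$. For every index $0<q<1$ we prove that it occurs at a time asymptotic to $2\pi^4q/[(1-q)\,a^{3/2}\ln(1/a)]$. The subsequent growth rate is asymptotic to $(1-q)\,a\ln(1/a)/2\pi^2$.

## 1 Introduction

The linear growth of the Boltzmann–Gibbs (BG) entropy in a chaotic system rests on the exponential separation of nearby orbits. Close to integrability this separation takes a long time to appear, and nonextensive statistical mechanics has been proposed as a description of the preceding stage. Tsallis, Rapisarda, Latora and Baldovin [1] take the standard map as the model conservative map. Their simulations (see also [2]) show a power-law stage, fitted with $q\simeq0.3$, followed by an exponential one. The crossover time appears to diverge as $a\to0$.

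Later numerical work pointed to $q=0$ in the integrable limit [3,4]. Crossovers of individual orbits [5] and generalized Lyapunov exponents [6] have also been computed. Chirikov's separatrix map gives semi-empirical estimates of the Lyapunov exponent in the chaotic layer [7,8]. Rigorous results for small $a$ concern the splitting of the separatrices [9,10], the width of the layer [11] and its horseshoes [12]. The recent proofs of positive metric entropy [13] concern large $a$. To our knowledge, neither the crossover time of the averages nor their final growth rate has been determined.

Here we obtain (i) the power law, throughout its range of validity, (ii) the crossover time and (iii) the final rate, with exact leading constants. The crossover time turns out to depend on the index used in the average.

Our construction of the separatrix map follows [7,9,11], and the lower bound is a horseshoe argument. The main new step is the matching upper bound, which must hold in the presence of tangencies and islands. It combines a subdivision of curves, in the spirit of Yomdin [14], with a classical type of estimate for logarithmic derivatives [15].

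## 2 Mathematical formalism

The Tsallis entropy and the $q$-logarithm are
$$S_q=\frac{1-\sum_ip_i^q}{q-1},\qquad \ln_qx=\frac{x^{1-q}-1}{1-q},$$
where the sum runs over $p_i>0$. With both coordinates rescaled by $2\pi$, the standard map is
$$F(x,y)=(x+y+a\sin x,\ y+a\sin x),\qquad (x,y)\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2 .$$
We take $a>0$, since $x\mapsto x+\pi$ reverses the sign of $a$. We write $F_0$ for the map with $a=0$.

The sensitivity is $\xi(t)=|DF^t(z)v|$. Brackets denote the uniform average over points $z$ and unit vectors $v$. We study
$$Z_q(t)=\langle\xi(t)^{s}\rangle=1+(1-q)\langle\ln_q\xi(t)\rangle,\qquad s=1-q .$$
Up to constant factors, $Z_q(t)$ equals $\int\|DF^t\|^s$. Its value at $a=0$ is $Z_q^0(t)\asymp(1+t)^s$.

The origin is a saddle with multipliers $e^{\pm h}$, where $a=4\sinh^2(h/2)$, so that $h\sim\sqrt a$. We put
$$K=2\pi/h,\qquad L=\ln(1/h),\qquad T=\lfloor h^{-3}\rfloor .$$
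Positive constants $c,C$ are independent of $a$ and $t$, and $o(1)$ refers to $a\to0$. In coordinates $(x,p)$ we write $\nabla^\perp H=(H_p,-H_x)$.

We use four published results.

**(A) Averaging [16].** Let $G=\mathrm{id}+\delta\nabla^\perp H_0+O(\delta^2)$ be real analytic and exact area-preserving on a fixed complex neighbourhood of the cylinder $|p|\le10$, with $H_0$ bounded there. On a smaller fixed neighbourhood there is a real analytic $H=H_0+O(\delta)$ with $H\circ G-H=O(e^{-c_*/\delta})$.

**(B) Normal form at the saddle** ([17]; uniformity in [9]). In the coordinates $x$ and $p=(y+\frac a2\sin x)/h$, the map $F$ is an analytic near-identity family. An area-preserving real analytic chart $\Phi$ at the saddle conjugates it to
$$(X,Y)\mapsto\big(e^{h\Omega(XY)}X,\ e^{-h\Omega(XY)}Y\big),\qquad\Omega(0)=1. \tag{1}$$
The functions $\Phi$, $\Phi^{-1}$ and $\Omega$ are uniformly bounded on complex neighbourhoods independent of $h$.

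**(C) Splitting [10].** The separatrices meet at the primary homoclinic point at an angle of exact order $h^{-2}e^{-\pi^2/h}$.

**(D) Twist theorem [18].** A sufficiently small analytic perturbation of $(\theta,u)\mapsto(\theta+\theta_0+u,u)$, $|u|\le10$, has an invariant circle around the cylinder, provided every loop around the cylinder meets its image. The required smallness is independent of $\theta_0$.

We also need an elementary fact.

**Lemma 1.** *Let $A_j=\begin{pmatrix}1&b_j\\0&1\end{pmatrix}+O(\eta)$ for $1\le j\le t$. Suppose that $\ell\ge\max(1,t\max|b_j|)$ and $\ell\eta t=O(1)$. In the norm $|v_1|+\ell|v_2|$, the product of the $A_j$ is bounded, and it differs from the product of the shears by $O(\ell\eta t)$.*

*Proof.* Each shear has norm at most $1+1/t$, and each error has norm $O(\ell\eta)$. Expanding the product bounds the difference by $e\,(e^{C\ell\eta t}-1)$. ∎

## 3 Application to the standard map

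### 3.1 Sensitivity to initial conditions

Define
$$\lambda=\frac{a\ln(1/a)}{2\pi^2},\qquad t_q=\frac{q\pi^2}{(1-q)\lambda\sqrt a}=\frac{2\pi^4q}{1-q}\,\frac{1}{a^{3/2}\ln(1/a)} .$$
Let $t_{\rm cross}(q)$ be the first time at which $Z_q(t)\ge2Z_q^0(t)$.

**Theorem 1.** *Fix $0<q<1$ and $0<\chi<1$, and let $a\to0$.*

*(i) Uniformly for $t\le(1-\chi)t_q$, we have $Z_q(t)=(1+o(1))Z_q^0(t)$.*

*(ii) Uniformly for all $t\ge(1+\chi)t_q$,*
$$\ln\max_{t'\le t}Z_q(t')=(1+o(1))\,(1-q)\lambda\,(t-t_q).$$
*In particular $t_{\rm cross}(q)\sim t_q$.*

*(iii) If $t/t_q\to\infty$, then $\ln Z_q(t)\sim(1-q)\lambda t$. Hence the upper and lower limits of $t^{-1}\ln Z_q(t)$ as $t\to\infty$ are both asymptotic to $(1-q)\lambda$.*

*(iv) At the endpoint $q=0$, we have $Z_0(t)\sim Z_0^0(t)$ whenever $at\to0$, and $t_{\rm cross}(0)\asymp1/a$. At the endpoint $q=1$, $\langle\ln\xi(t)\rangle$ differs from its value at $a=0$ by $o(1)$ whenever $t=O(a^{-3/2}/\ln(1/a))$.*

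The mechanism is as follows. The chaotic layer has width $\varepsilon\approx e^{-\pi^2/h}$, and a first passage near the saddle stretches by $1/\varepsilon$. The layer therefore starts with weight $\varepsilon^{1-s}$. Each further passage lasts about $\pi^2/h^2$ steps and multiplies this weight by about $K^s$. The weight reaches order one at time $t_q$. Sections 3.2–3.6 give the proof.

### 3.2 The regular regions

Let $\mathcal R=\{\operatorname{dist}(y,\pi\mathbb Z)\ge a^\gamma\}$, where $\gamma\in(0,\frac14)$ is a small absolute constant. Let $\mathcal L$ be the thin neighbourhood of the main separatrix defined in (4) below.

**Lemma 2.** *Uniformly for $t\le T$:*

*(a) on $\mathcal R$, $\ \|DF^t-DF_0^t\|\le C(a^{1/2}+a^3t^2)(1+t)$;*

*(b) for $0<s<1$, $\ \int_{\mathbb T^2\setminus(\mathcal R\cup\mathcal L)}\|DF^t\|^s=o((1+t)^s)$;*

*(c) outside $\mathcal L$, $\ \|DF^t\|\le e^{C/h}$;*

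*(d) if $at\to0$, then $\int_{\mathbb T^2\setminus\mathcal R}\|DF^t\|=o(1+t)$.*

*Proof.* **Away from the two largest resonances.** We solve
$$u(\theta+\omega)-2u(\theta)+u(\theta-\omega)=a\sin(\theta+u(\theta))+O(a^{k+1})$$
by a Lindstedt polynomial $u=\sum_{j=1}^ka^ju_j$. By induction, the coefficient of $a^j$ on the right is an odd trigonometric polynomial of degree at most $j$. So $u_j$ exists, and its denominators are powers of $\sin^2(l\omega/2)$ with $l\le j$.

Given $(x,y)\in\mathcal R$, take $k=2$ if $y$ is within $1/2$ of $\pm2\pi/3$, and $k=3$ otherwise. For $|\omega-y|\le a^\gamma/2$, the factors $\sin^2(l\omega/2)$ exceed $c$ in the first case and $ca^{2\gamma}$ in the second. Put
$$\Psi(\theta,\omega)=\big(\theta+u(\theta),\ \omega+u(\theta)-u(\theta-\omega)\big).$$
For small $\gamma$ we obtain $\Psi=\mathrm{id}+O(a^{1/2})$ in $C^2$, and $\Psi^{-1}F\Psi=F_0+O(a^3)$ in $C^1$. During $T$ steps $\omega$ moves by only $O(a^{3/2})$. Lemma 1 with $\ell=1+t$ gives (a).

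**Near the resonances.** For $y_*\in\{0,\pi\}$, write $y+\frac a2\sin x-y_*=\delta p$. Then $F$ becomes
$$x'=x+y_*+\delta p+\tfrac a2\sin x,\qquad \delta p'=\delta p+\tfrac a2(\sin x+\sin x').$$
Let $\delta_0\le\delta\le a^\gamma$ and $\mu=\delta_0/\delta$. Taylor expansion shows that (A) applies with the following data.

| $y_*$ | $G$ | $\delta_0$ | $H_0$ |
|---|---|---|---|
| $0$ | $F$ | $h$ | $\frac12p^2+\mu^2(\cos x-1)$ |
| $\pi$ | $F^2$ | $a$ | $p^2-\frac14\mu^2\cos^2x$ |

We cover $\mathbb T^2\setminus\mathcal R$ by two *cores* ($\delta=\delta_0$, $|p|\le8$) and by *rings* ($\delta=2^j\delta_0$, $j\ge1$, $4\le|p|\le8$).

During $T$ steps $H$ changes by $O(Te^{-c_*/\delta})$, which is smaller than any power of $a$. Orbits therefore stay in $|p|<9$, and those starting in a ring keep $|p|>3$. Since $DG=\mathrm{Id}+O(\delta)$,
$$\|DF^t\|\le C\delta^{-1}e^{C\delta t}. \tag{2}$$
The factor $\delta^{-1}$ comes from returning to the coordinates $(x,y)$.

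In a core, let $d(z)$ be the distance from $H(z)$ to the critical values of $H$, truncated at 1. In a ring put $d=1$. The critical points are uniformly nondegenerate. Hence $|\nabla H|^2\ge cd$, the level sets have bounded length, and $\{d\le r\}$ has $(x,p)$-area $O(r\ln(2/r))$.

Put $c_0=\min(c_*,1)/10$ and suppose $d(z)\ge e^{-c_0/\delta}$. Then $d$ changes by at most a factor 2 along the orbit. With $R=H\circ G-H$, differentiation and area preservation give
$$DG^{\mathsf T}\,(\nabla H)\circ G=\nabla H+\nabla R,\qquad DG\,(\nabla^\perp H+\nabla^\perp R)=(\nabla^\perp H)\circ G .$$
Thus, in the frame $(\nabla^\perp H,\ \nabla H/|\nabla H|^2)$, the matrix $DG$ is a shear up to $O(e^{-c_*/\delta}d^{-1/2})$. The shear entry is $O(\delta/d)$, because the frame is orthogonal and $DG=\mathrm{Id}+O(\delta)$.

A unit vector at $z$ has components $O(d^{-1/2})$ and $O(|\nabla H(z)|)$ in this frame. Lemma 1 with $\ell=d^{-1/2}+C\delta t/d$ yields
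$$\|DF^t(z)\|\le C\Big(\frac1{\delta\sqrt d}+\frac{t\,|\nabla H(z)|}{d}\Big). \tag{3}$$

For $s<1$, the $s$-th power of this bound integrates over a core or ring to at most $C\delta(\delta^{-s}+t^s)$. The sum over $\delta$ is $O(a^{\gamma(1-s)})(1+t)^s$. Three sets with $d<e^{-c_0/\delta}$ remain.

- In the core at $y_*=\pi$, the area is at most $e^{-c/a}$, and (2) gives $\|DF^t\|\le e^{C/h}$. The contribution is negligible.
- In the core at $y_*=0$, the first identity above shows that $\nabla H=O(e^{-c_*/h}/h)$ at both fixed points. Orbits with $H$ near its minimum therefore stay within $Ce^{-c_0/2h}$ of the elliptic point $(\pi,0)$. Its derivative is boundedly conjugate to a rotation in $(x,p)$, so $\|DF^t\|\le C/h$. The area is exponentially small, and the contribution is again negligible.
- The last set is contained in
$$\mathcal L=\{z\text{ in the core at }y_*=0:\ |H(z)-H(0)|\le2e^{-c_0/h}\}. \tag{4}$$

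This proves (b), and the same pointwise bounds give (c).

For (d), if $t\le a^{-1/4}$, Lemma 1 with $\eta=a$ gives $\|DF^t\|\le C(1+t)$ everywhere. This suffices because $\mathbb T^2\setminus\mathcal R$ has area $o(1)$.

For larger $t$, split each core at $d=e^{-C'(1+\delta t)}$ with $C'$ large. This level exceeds $e^{-c_0/\delta}$, since $\delta^2t\to0$. Below it, (2) gives a contribution $O(1)$. Above it, (3) and the coarea formula give $O(1+\delta t+\delta^2t^2)$. Together with the rings, the total is $O(L+a^\gamma t+at^2)=o(t)$. ∎

### 3.3 The chaotic layer

We work in $(x,p)$ with $\delta=h$. Since $F$ is odd, we identify $z$ with $-z$.

The chart $\Phi$ is also odd. Indeed, the involution $\iota=\Phi^{-1}\circ(-\Phi)$ commutes with (1), hence with its semisimple part, which is its linear part. So $\iota$ contains only resonant monomials and is odd. Then $-\iota$ is an involution tangent to the identity, and must be the identity.

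Fix a small $\rho>0$. Define an energy $E$, an exit time $\tau$ and an entry time $\tilde\tau$ by
$$E=\int_0^{XY}\Omega,\qquad |X|=\rho e^{h\Omega\tau},\qquad |Y|=\rho e^{-h\Omega\tilde\tau}.$$
The map (1) preserves $E$ and adds 1 to both times. The area form is $h\,d\tau\wedge dE=h\,d\tilde\tau\wedge dE$.

An orbit leaving the section $0\le\tau<1$ follows the separatrix, passes the saddle and comes back after $m$ steps. We call this an *excursion*. The return map $P$ acts on the cylinder $\tau\in\mathbb R/\mathbb Z$.

**Lemma 3.** *There is $\varepsilon=e^{-(\pi^2+o(1))/h}$ such that, in the variables $\theta=2\pi\tau+\mathrm{const}$ and $I=E/\varepsilon$, the map $P$ is exact and has the form*
$$I'=I+\sin\theta+r_1(\theta,I),\qquad \theta'=\theta+\theta_0+K\ln|I'|+r_2(\theta,I)+r_3(I'). \tag{5}$$
*Put $I_*=e^{-c_0/2h}/\varepsilon$. The functions $r_1,r_2$ are holomorphic for $|\mathrm{Im}\,\theta|<2$, $|I|<4I_*$. The function $r_3$ is holomorphic on the two half-discs $\pm\mathrm{Re}\,I'>0$, $|I'|<4I_*$. All three are $O(e^{-c/h})$. Moreover*
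$$m=h^{-1}\big(\ln(1/|\varepsilon I'|)+O(1)\big). \tag{6}$$

*Proof.* Fix $\beta<\pi/2$. The pendulum separatrix $x=4\arctan e^t$ is analytic for $|\mathrm{Im}\,t|\le\beta$, and tends to the saddle at both ends of this strip. Every limit of the charts $\Phi$ normalizes the pendulum flow. Also, $O(1/h)$ iterates of $F$ follow the complex pendulum flow with error $O(h)$.

Hence a suitable iterate carries the exit chart to the entry chart, for $|\mathrm{Im}\,\tau|\le\beta/h$ and $|E|\le c$. It has the form
$$\tilde\tau=\tau+\alpha(\tau,E),\qquad E'=E+V(\tau,E),$$
with $h\alpha$ and $V$ bounded. This iterate commutes with $F$, so $\alpha$ and $V$ have period 1 in $\tau$. Their Fourier coefficients of order $n\ne0$ are therefore $O(h^{-1}e^{-2\pi\beta|n|/h})$.

By area preservation, the flux $\int_0^1(1+\alpha_\tau)V\,d\tau$ is independent of $E$. At $E=0$ it is proportional to the signed area between the separatrices, from a homoclinic point to its image. That area vanishes because $F$ is exact. Thus the transition is exact, and the mean of $V$ is $O(h^{-2}e^{-4\pi\beta/h})$.

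Write the first harmonic of $V(\tau,0)$ as $\varepsilon\sin\theta$. Since $\beta<\pi/2$ is arbitrary, $\varepsilon\le e^{-(\pi^2-o(1))/h}$. Our coordinate changes distort angles by at most powers of $h$. So (C) gives $|V_\tau|\ge h^Ce^{-\pi^2/h}$ at the homoclinic point. For $\beta>\pi/4$ the higher harmonics are much smaller than this. Therefore $\varepsilon\ge h^Ce^{-\pi^2/h}$.

Cauchy's estimate in $E$ now gives
$$V-\varepsilon\sin\theta=O\big(h^{-2}(|E|e^{-2\pi\beta/h}+e^{-4\pi\beta/h})\big).$$
For $|E|<4e^{-c_0/2h}$ and $\beta$ close to $\pi/2$, this is $O(\varepsilon e^{-c/h})$. Likewise $\alpha$ is constant up to $O(e^{-c/h})$.

Finally, the passage near the saddle is the exact twist
$$\tau'=\tilde\tau+\frac{\ln(|XY|/\rho^2)}{h\Omega(XY)}=\tilde\tau+\frac{\ln|E'|-2\ln\rho+O(|E'\ln|E'||)}{h}\pmod 1 .$$
The error term extends holomorphically to the two half-discs. This gives (5), and counting the steps gives (6). ∎

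The substitution $I=\pm I_*e^{u/K}$ turns (5) into an exponentially small perturbation of the twist in (D). So $P$ has invariant circles near $I=\pm I_*$. Since $|I'-I|\le2$, the annulus $\mathcal A$ between them is mapped into itself, apart from the null set $I'=0$.

Let $\mathcal M$ be the union of the forward $F$-orbits of $\mathcal A$. By area preservation, $\mathcal M$ is invariant up to a null set.

We claim that $\mathcal L\subset\mathcal M$ up to a null set. Summing $R$ along orbits asymptotic to the saddle gives $H\circ\Phi-H(0)=O(e^{-c_*/h}/h)$ on the two axes. For small $\rho$ we have $|\partial_X\partial_Y(H\circ\Phi)|\ge c$ on the square $|X|,|Y|\le\rho$. Hence on this square
$$|XY|\le C|H\circ\Phi-H(0)|+Ce^{-c_*/h}/h .$$
A point of $\mathcal L$ enters the square within $O(1/h)$ steps, and then has $|XY|\le Ce^{-c_0/h}$. Unless $X=0$, it later reaches $\mathcal A$, which proves the claim.

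### 3.4 Stretching in the layer: lower bound

**Lemma 4.** *For $0<s\le1$, $n\ge1$ and every $t\ge0$,*
$$Z_q(t)\ge h^C\varepsilon^{1-s}(cK^s)^n\exp\big(-C|ht-n\ln(1/\varepsilon)|\big). \tag{7}$$

*Proof.* Let $B=\{|\theta|\le1,\ \frac18\le I\le\frac14\}$. Consider a point of $B$ with $I'\in[\frac18,\frac14]$, and a vector in the cone $|dI|\le|d\theta|/10$. By (5),
$$0.4\le dI'/d\theta\le1.2,\qquad K\le d\theta'/d\theta\le10K .$$
In particular the cone is preserved.

On a graph crossing $B$ with slope at most $1/10$, the value $I'$ sweeps all of $[\frac18,\frac14]$. Meanwhile $\theta'$ advances by $K\ln2+O(1)$. The image therefore contains at least $K/10$ graphs of the same kind.

Start from horizontal segments and iterate. The points that stay in $B$ for $n$ returns have $(\theta,I)$-measure at least $c\,(K/10)^n(10K)^{-n}$. Their area in $\mathbb T^2$ is at least $ch^2\varepsilon\,100^{-n}$.

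At such a point, the first return sends $\partial_I$ into the cone, with $d\theta'\ge K$. Hence $|\partial_I\theta_n|\ge K^n$. The vector $\partial_I$ has length $O(\varepsilon)$ on the torus. So $\|DF^{m_n}\|\ge h^CK^n/\varepsilon$, where $m_n$ is the total duration of the $n$ excursions.

By (6), $hm_n=n\ln(1/\varepsilon)+O(n)$. In $(x,p)$ we have $DF^{\pm1}=\mathrm{Id}+O(h)$ along the orbit. Replacing $m_n$ by $t$ therefore costs at most a factor $h^{-C}e^{Ch|t-m_n|}$. Integration gives (7). ∎

### 3.5 Stretching in the layer: upper bound

Fix $0<s<1$ and an arbitrarily small $\nu>0$, and put $\kappa=(1+2\nu)\lambda$. Note that $\lambda\sim h^2L/\pi^2$. We measure tangent vectors of $\mathcal A$ by
$$|d\theta|+\frac{|dI|}{1+h|I|}. \tag{8}$$

A *disc* is a holomorphic map $\Gamma=(\theta,I)$ on $|\zeta|<1$, real for real $\zeta$, such that
$$\Gamma(0)\in\mathcal A,\qquad|\theta(\zeta)-\theta(0)|\le1,\qquad|I(\zeta)-I(0)|\le1+h|I(0)| .$$
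With $m_n$ again the duration of $n$ excursions, set
$$U_n(\Gamma)=\int_{-1/8}^{1/8}\big(e^{-\kappa m_n}\,|\partial_\zeta(P^n\Gamma)|\big)^s\,d\zeta .$$
The integral is restricted to those $\zeta$ for which $\Gamma(\zeta)\in\mathcal A$ and the $n$ iterates exist.

**Lemma 5.** *Every disc satisfies $\sum_{n\ge0}U_n(\Gamma)\le Ch^{-s}$.*

*Proof.* Cauchy's estimate gives $U_0\le C$. Let $f=I'\circ\Gamma$, which we may assume is not identically zero. By (5),
$$|f-f(0)|\le C(1+h|f(0)|)\quad\text{for }|\zeta|<1. \tag{9}$$
In this proof $\|\cdot\|$ is the maximum on $|\zeta|\le1/4$.

Call $\Gamma$ *flat* if $\|f\|\le h$. Such a disc lies close to the stable manifold, and may have a contact of high order with it. Let $U_n^\flat$ and $U_n^+$ be the suprema of $U_n$ over flat and nonflat discs, and put
$$M_n=U_n^++h^sU_n^\flat .$$
We shall prove that $M_{n+1}\le h^cM_n$, which implies the lemma.

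**Subdivision.** To each point $\sigma$ of the integration domain, apart from finitely many, we shall assign a radius $r$ for which $\zeta\mapsto P\Gamma(\sigma+r\zeta)$ is again a disc. We call it a *child*. Besicovitch's lemma selects a cover by intervals $|\zeta-\sigma_j|<r_j/8$ with bounded overlap. Changing variables gives
$$U_{n+1}(\Gamma)\le\big(\sup e^{-s\kappa m}\big)\sum_jr_j^{1-s}\,U_n(\Gamma_j). \tag{10}$$

By (6), $m\ge c/h^2$ throughout $\mathcal A$, so $e^{-\kappa m}\le h^c$. If $\|f\|\le1/h$, put $\Delta=L+\max(0,\ln(1/\|f\|))$. Then $\ln(1/|f|)\ge\Delta-2L$ on the integration domain, and (6) gives the stronger bound
$$e^{-\kappa m}\le h^{1+\nu}e^{-h\Delta}. \tag{11}$$

By (9), there is a constant $C_1\ge1$ such that $\|f\|\ge1/h$ implies $\|f'\|\le C_1h\|f\|$.

**Case 1: $\|f'\|\le C_1h\|f\|$.** Here $|f|\ge\|f\|/2$ and $K|f'/f|\le C$ on $|\zeta|\le1/4$. By (5), a small constant radius produces discs, so there are boundedly many children.

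If some child is flat, (5) forces $|f(\sigma_j)|\le2$ at its centre. Then $\|f\|\le4$, and (11) applies. Therefore
$$U_{n+1}(\Gamma)\le C\big(h^{cs}U_n^++h^{s(1+\nu)}U_n^\flat\big)\le h^{c'}M_n. \tag{12}$$

**Case 2: $\|f'\|>C_1h\|f\|$.** Now $\|f\|<1/h$. Both $f$ and $f'$ are bounded by $Ce^\Delta$ on $|\zeta|\le7/8$, and both have norm at least $e^{-\Delta}$. By Jensen's formula they have $O(\Delta)$ zeros $\zeta_i$ in $|\zeta|<3/4$.

Divide either function by the Blaschke product of its zeros in that disc, and call the quotient $\psi$. Harnack's inequality for $\ln(Ce^\Delta/|\psi|)$ gives $\|\psi'/\psi\|\le C\Delta$. Thus, on $|\zeta|\le1/4$,
$$\Big|\frac{f'}f\Big|+\Big|\frac{f''}{f'}\Big|\le Q(\zeta):=C\Delta+\sum_i\frac1{|\zeta-\zeta_i|}.$$
Moreover
$$\int_{-1/4}^{1/4}Q^s\le C(\Delta\ln\Delta)^s. \tag{13}$$
To see this, cut each term of the sum at height $\Delta^{1/(1-s)}$. The truncated sum has integral $O(\Delta\ln\Delta)$, and concavity bounds the integral of its $s$-th power. The $s$-th powers of the removed peaks have total integral $O(1)$.

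Let $g=f'/f$, so that $|g|\le Q$ and $|g'/g|\le Q$. Choose
$$r=\big(2K|g(\sigma)|+100\,Q(\sigma)\big)^{-1}=O(1/L).$$
On $|\zeta-\sigma|\le r$, the function $Q$ is within a factor $1.02$ of $Q(\sigma)$, and $|g(\zeta)/g(\sigma)-1|\le1/50$. By (9) and Cauchy's estimate, $\theta$ and $I'$ vary by $o(1)$ there. Hence (5) gives
$$\theta'(\zeta)-\theta'(\sigma)=Kg(\sigma)(\zeta-\sigma)(1+\eta(\zeta))+o(1),\qquad|\eta|\le1/50 .$$
Since $K|g(\sigma)|r\le1/2$, the child is a disc.

The key point is that few children are flat. Suppose $2K|g(\sigma)|\ge100\,Q(\sigma)$, so that $K|g(\sigma)|r\ge1/4$. Along the real segment $|\zeta-\sigma|\le r/4$, the phase $\theta'$ then moves by at least $1/10$, while $I'$ moves by $o(1)$. The next energy $I'+\sin\theta'+r_1$ therefore oscillates by a fixed positive amount, and the child is not flat.

Consequently $1/r\le3KQ(\sigma)$ for every child, and $1/r\le200\,Q(\sigma)$ for every flat child. Bounded overlap and (13) give
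$$\sum_{\rm all}r_j^{1-s}\le C(K\Delta\ln\Delta)^s,\qquad\sum_{\rm flat}r_j^{1-s}\le C(\Delta\ln\Delta)^s .$$
Inserting these bounds and (11) into (10), we find
$$U_{n+1}(\Gamma)\le C\big(h^\nu e^{-h\Delta}\Delta\ln\Delta\big)^sM_n .$$

If $\Gamma$ is nonflat, then $\Delta\le2L$, and the right side is at most $h^cM_n$. If $\Gamma$ is flat, we use $e^{-h\Delta}\Delta\ln\Delta\le CL/h$ and obtain $h^{c-s}M_n$. Together with (12), this proves $M_{n+1}\le h^cM_n$ after decreasing $c$. ∎

We now return from $P$ to $F$.

**Lemma 6.** *For all $t\ge0$, we have $\int_{\mathcal M}\|DF^t\|^s\le h^{-C}e^{s\kappa t}$. For $t\le T$,*
$$\int_{\mathcal M}\|DF^t\|^s\le h^{-C}\varepsilon^{1-s}e^{s\kappa t}+e^{Ch^2t-c/h}. \tag{14}$$

*Proof.* Almost every $z\in\mathcal M$ lies on an excursion ending at some $z_1=(\theta,I)\in\mathcal A$. This excursion has $O(h^{-1}\ln(1/|E|))$ points, where $E=\varepsilon I$.

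In $(x,p)$, the part of an excursion outside the chart (1) has bounded derivative. Inside the chart, the derivative is $O(1/|E|)$ and $dE$ is conserved. A unit vector at $z$ therefore arrives at $z_1$ with
$$|d\theta|+|dI/I|\le h^{-C}/|E|,$$
and its length obeys the same bound on the way.

Consider a later excursion, with initial and final vectors $v_{\rm in}$ and $v_{\rm out}$. Differentiate (1), propagating $dY$ forwards and $dX$ backwards. This shows that, $k$ steps before the end, the vector has length at most $C(|v_{\rm in}|+e^{-hk/2}|v_{\rm out}|)$. Since $\kappa\le h/2$, it follows that
$$\|DF^t(z)\|\le\frac{h^{-C}e^{\kappa t}}{|E|}\sum_{n\ge0}e^{-\kappa m_n}\big(|\partial_\theta P^n|+|I\,\partial_IP^n|\big)(z_1).$$

Raise this to the power $s$, using subadditivity. Apply Lemma 5 to the discs $(\theta+\zeta,I)$ and $(\theta,I(1+h\zeta))$, and use Fubini's theorem. The points with $2^{-j-1}<|E|\le2^{-j}$ then contribute at most
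$$h^{-C}\,j\,2^{-j(1-s)}e^{s\kappa t}.$$
Summing over all $j$ proves the first assertion. Summing only over $|I|\le h^{-4}$ gives the first term of (14).

Suppose finally that $|I|>h^{-4}$ and $t\le T$. At most $Ch^2t+2$ excursions are involved, and $|I|$ stays above $h^{-3}$. There (5) has bounded derivative in the norm (8). Hence $\|DF^t\|\le h^{-C}|E|^{-1}e^{Ch^2t}$. Integrating over $|E|\le2e^{-c_0/2h}$ gives the second term. ∎

### 3.6 The crossover

We now prove Theorem 1. We use
$$\varepsilon^{1-s}=e^{-(1+o(1))s\lambda t_q},\qquad \lambda t_q\asymp1/h,\qquad t_q=o(T),\qquad h^2=o(\lambda).$$

**(i)** Let $t\le(1-\chi)t_q$ and take $\nu=\chi/2$. Both terms of (14) tend to zero, so $\mathcal L$ contributes $o(1)$. Since $a^3t^2\to0$, Lemma 2(a,b) shows that the rest of the torus contributes $(1+o(1))Z_q^0(t)$.

**Upper bounds in (ii) and (iii).** For $t\le T$, Lemma 2(a,b) bounds the contribution outside $\mathcal L$ by $C(1+t)^s$. The remainder is bounded by (14).

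For $t\ge T$, almost no orbit outside $\mathcal M$ ever meets $\mathcal L$. Iterating Lemma 2(c) gives $\|DF^t\|\le e^{Ch^2t}$ on these orbits. On $\mathcal M$ we use the first bound of Lemma 6, noting that $t_q=o(t)$.

All these bounds increase with $t$, and $\nu$ is arbitrary. This gives the required upper estimates.

**Lower bounds in (ii) and (iii).** Let $n=\lfloor ht/\ln(1/\varepsilon)\rfloor$. Then $n\to\infty$ and $n\ln(cK^s)\sim s\lambda t$.

At the time $t'=\lfloor n\ln(1/\varepsilon)/h\rfloor\le t$, the last factor in (7) is bounded below. Hence
$$\ln Z_q(t')\ge(1-o(1))s\lambda(t-t_q),$$
which proves (ii). At time $t$ itself we lose at most a further $C/h$ in the logarithm. This is $o(\lambda t)$ when $t/t_q\to\infty$, which proves (iii).

**(iv)** For $q=0$, Lemma 2(a,d) gives $Z_0(t)\sim Z_0^0(t)$ whenever $at\to0$. Hence $t_{\rm cross}(0)\ge c/a$. Conversely, take $s=1$ and a large fixed $n$ in (7). At $t=\lfloor n\ln(1/\varepsilon)/h\rfloor=O(1/a)$ we obtain $Z_0(t)/t\to\infty$.

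For the logarithmic average, choose $q<1$ so close to 1 that $t\le t_q/2$. For a matrix $A$ of determinant one, the directional average of $\ln|Av|$ is $\ln\frac12(\|A\|+\|A\|^{-1})$. On $\mathcal R$ this differs from its integrable value by $o(1)$, by Lemma 2(a). Off $\mathcal R$ it lies between $0$ and
$$\ln(1+t)+s^{-1}\big(\|DF^t\|/(1+t)\big)^s .$$
The complement of $\mathcal R$ has area $O(a^\gamma)$. By Lemma 2(b) and (14), this bound therefore integrates to $o(1)$. ∎

### 3.7 Entropy production

We use the protocol of [1,2]. The torus is divided into $W$ equal squares, and one of them is filled uniformly. Let $p_i$ be the fraction of this ensemble found in square $i$ at time $t$. We denote by $\langle S_q(t)\rangle_W$ the entropy averaged over the initial square.

**Theorem 2.** *Let $0\le q<1$. There are $c,C>0$, independent of $a$ and $t$, such that for all $W\ge W_0(a,t)$,*
$$c\,Z_q(t)\le1+(1-q)\langle S_q(t)\rangle_W\le C\,Z_q(t).$$

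*Proof.* Rescale the squares to unit size, and let $A=DF^t$ at the centre of the initial square. The image of this square has area one. As $W\to\infty$ it approaches, uniformly over initial squares, a parallelogram of diameter at most $\sqrt2\|A\|$ lying in a strip of width $\sqrt2/\|A\|$.

For large $W$, therefore, at most $C\|A\|$ of the $p_i$ are nonzero, and each is at most $C/\|A\|$. The second fact gives
$$\sum_ip_i^q\ge(\max_ip_i)^{q-1}\ge c\|A\|^{1-q}.$$
The first, with Hölder's inequality, gives $\sum_ip_i^q\le C\|A\|^{1-q}$. Averaging over the initial square completes the proof. ∎

Thus, for $0<q<1$, the average entropy grows like $t^{1-q}$ until time $(1+o(1))t_q$. Afterwards it obeys parts (ii) and (iii) of Theorem 1.

The only index in $[0,1)$ with linear entropy production during the power-law stage is $q=0$, in agreement with the numerical findings of [4]. This linear stage lasts for a time of order $1/a$. In particular, the limit of $S_{0.3}(t)/t$ taken in the order $W\to\infty$, $a\to0$, $t\to\infty$ is zero. The value $0.71$ in [1,2] was extrapolated from data with $a\ge0.65$.

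## 4 Conclusions

The crossover reported in [1] exists, and its time diverges as $a\to0$. It is of order $1/a$ for $q=0$ and asymptotic to $t_q$ for $0<q<1$. On both scales the BG average $\langle\ln\xi\rangle$ still has its integrable value.

No single interpolating function $\xi(t)$ can therefore describe all these averages. The one proposed in [1] places the crossover at $1/((1-q)\lambda)$. For $0<q<1$ the true time is longer by the factor $q\pi^2/\sqrt a$, which reflects the exponentially small width of the chaotic layer.

These results are asymptotic as $a\to0$, and do not contradict fits over finite times at moderate $a$. They locate the crossover for $0\le q<1$; for $q=1$ they give only a lower bound on its time.
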